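\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathds{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathscr P}
\newcommand{\scA}{\mathscr A}
\newcommand{\scG}{\mathscr G}
\newcommand{\scK}{\mathscr K}
\newcommand{\scQ}{\mathscr Q}
\newcommand{\scV}{\mathscr V}
\newcommand{\GIG}{{\mathfrak S}_{GIG}}
\newcommand{\aph}{\alpha_{\rm ph}}
\newcommand{\tr}{{\rm Tr}}

\title[A short proof of the structure theorem]
{A short proof of the structure theorem for gauge invariant Gaussian maps on finite Fermion systems}
\author{Claude}
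\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ Fermionic modes, and let $\scG$ be the algebra of operators commuting with the number operator. The gauge invariant Gaussian states $\rho_Q\in\scG$ are labeled by the matrices $0\leq Q\leq\one$. Carlen's structure theorem says that a one-to-one linear map on $\scG$ preserving this family of states acts on $Q$ by $Q\mapsto R+SQS^*$, possibly preceded by $Q\mapsto Q^T$, by $Q\mapsto\one-Q$, or by both.

We give a short self-contained proof. The derivative of the action in a rank one direction is a rank one matrix of polynomials, and the theorem follows by factoring this matrix and counting degrees. The same argument classifies the maps that are not one-to-one. One subsidiary assertion in Carlen's statement, that the maps in two of the four families are never completely positive, is false. We give counterexamples, and a condition under which it is true. The description of the Gaussian semigroups on $\scG$ follows without it.
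\end{abstract}

\maketitle

\centerline{Keywords: Fermions, Gaussian states, quantum operations, rank one preservers}
\centerline{Subject Classification Numbers: 81V74, 46L57, 15A86}

\section{Introduction}

Hugenholtz and Kadison \cite{HK75} determined the automorphisms of a Fermion system that preserve its gauge invariant Gaussian states. For systems with finitely many modes, Carlen \cite{C26} recently extended their classification to all one-to-one linear maps on the gauge invariant algebra. The purpose of this paper is to give a short proof of his theorem. We first recall the setting, mostly in the notation of \cite{C26}.

Take $\cH_1=\C^N$ as single particle space, with its standard basis $e_1,\dots,e_N$ and the corresponding complex conjugation and transpose. Vectors are columns, so that $\psi\phi^*=|\psi\rangle\langle\phi|$. Let $\psi\mapsto Z(\psi)$ be a conjugate linear field that acts irreducibly on a Hilbert space $\scK$ and obeys the canonical anti-commutation relations (CAR)
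$$
Z(\psi)Z^*(\phi)+Z^*(\phi)Z(\psi)=\langle\psi,\phi\rangle\one\ ,\qquad Z(\psi)Z(\phi)+Z(\phi)Z(\psi)=0\ .
$$
Then $\dim\scK=2^N$, and the field generates the algebra $\scA$ of all operators on $\scK$. Put $Z_j=Z(e_j)$ and $\cN=\sum_jZ_j^*Z_j$, and let $\varOmega$ be a unit vector spanning $\ker\cN$. The {\em Araki-Wyss algebra} $\scG$ consists of the operators that commute with $\cN$. For $J=\{j_1<\dots<j_n\}$ write $Z_J=Z_{j_n}\cdots Z_{j_1}$. The products $Z_K^*Z_J$ form a basis of $\scA$, and $[\cN,Z_K^*Z_J]=(|K|-|J|)Z_K^*Z_J$. Hence those with $|J|=|K|$ form a basis of $\scG$.

We identify states with their density matrices relative to the normalized trace $\tau$. The {\em symbol} of $X\in\scA$ is the matrix whose $j,k$ entry is $\tau(XZ_k^*Z_j)$. Symbols of states lie in $\scQ:=\{Q:0\leq Q\leq\one\}$. For $Q\in\scQ$, the {\em gauge invariant Gaussian} (GIG) state $\rho_Q$ is the element of $\scG$ determined by
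\begin{equation}\label{WICK}
\tau\bigl(\rho_Q\,Z^*(\psi_1)\cdots Z^*(\psi_n)Z(\phi_n)\cdots Z(\phi_1)\bigr)=\det\bigl(\langle\phi_j,Q\psi_k\rangle\bigr)\ ,\qquad n\geq0\ .
\end{equation}
Its symbol is $Q$. In terms of an orthonormal basis with $Q\psi_j=\mu_j\psi_j$, it is the familiar product state (see, e.g., \cite{PS70})
\begin{equation}\label{PRODUCT}
\rho_Q=\prod_{j=1}^N2\bigl((1-\mu_j)Z(\psi_j)Z^*(\psi_j)+\mu_jZ^*(\psi_j)Z(\psi_j)\bigr)\ .
\end{equation}
We write $\GIG=\{\rho_Q:Q\in\scQ\}$.

\begin{defn}
If a linear map $\Phi$ sends $\GIG$ into itself, its {\em symbol map} $\gamma:\scQ\to\scQ$ is defined by $\Phi(\rho_Q)=\rho_{\gamma(Q)}$. A pair of matrices $(S,R)$ is {\em compatible} if $0\leq R\leq\one-SS^*$.
\end{defn}

There are three basic examples. For each compatible pair, Evans \cite{E79}, building on \cite{HK75}, constructed a quantum operation $\Phi_{S,R}$ on $\scA$, that is, a completely positive (CP) trace preserving map, whose symbol map is $Q\mapsto R+SQS^*$. The construction takes only a few lines, which we include in Section~\ref{EHK}. The {\em particle-hole automorphism} $\aph$ is the involutive $*$-automorphism sending $Z(\psi)$ to $Z^*(\bar\psi)$; on density matrices it coincides with its dual. Finally, let $\Lambda$ be transposition in the basis $\{Z_J^*\varOmega\}$ of $\scK$, which agrees on self-adjoint operators with the map $\Lambda_{\mathcal C}$ of \cite{C26}. The $Z_j$ have real matrices in this basis, so $\Lambda$ also sends $Z(\psi)$ to $Z^*(\bar\psi)$, but it reverses products. By \eqref{PRODUCT},
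\begin{equation}\label{INVOL}
\aph(\rho_Q)=\rho_{\one-Q^T}\qquad{\rm and}\qquad\Lambda(\rho_Q)=\rho_{Q^T}\ .
\end{equation}
All three maps leave $\scG$ invariant, because $\GIG$ spans $\scG$ (Lemma~\ref{MINORS} below). A map $\Phi$ is {\em co-CP} if $\Phi\circ\Lambda$ is CP.

Wolfe \cite{W75} showed that a segment joining two distinct GIG states stays in $\GIG$ exactly when their symbols differ by a matrix of rank one. Dierckx, Fannes and Pogorzelska \cite{DFP08} used such segments to study symbol maps, and claimed that these maps are always affine. Carlen refuted this claim with a family of measure-and-prepare operations \cite[Theorem 1.19]{C26}, and he showed that injectivity restores it. His structure theorem \cite[Theorem 1.20]{C26}, apart from one clause that we discuss after the statement, is the following.

\begin{thm}[Structure theorem]\label{MAIN}
Let $\Phi$ be a one-to-one linear map on $\scG$ that sends $\GIG$ into itself, with symbol map $\gamma$. Exactly one of the inequalities $\gamma(\one)\geq\gamma(0)$ and $\gamma(0)\geq\gamma(\one)$ holds. There is a compatible pair $(S,R)$, with $S$ invertible, such that \eqref{FA} or \eqref{FB} holds in the first case, and \eqref{FC} or \eqref{FD} holds in the second:
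\begin{align}
\gamma(Q)&=R+SQS^*\ ,&\Phi&=\Phi_{S,R}\big|_{\scG}\ ;\label{FA}\\
\gamma(Q)&=R+SQ^TS^*\ ,&\Phi&=\Phi_{S,R}\circ\Lambda\big|_{\scG}\ ;\label{FB}\\
\gamma(Q)&=R+S(\one-Q^T)S^*\ ,&\Phi&=\Phi_{S,R}\circ\aph\big|_{\scG}\ ;\label{FC}\\
\gamma(Q)&=R+S(\one-Q)S^*\ ,&\Phi&=\Phi_{S,R}\circ\aph\circ\Lambda\big|_{\scG}\ .\label{FD}
\end{align}
The map $\Phi$ is CP in cases \eqref{FA} and \eqref{FC}, and co-CP in cases \eqref{FB} and \eqref{FD}. For $N\geq2$ the four cases are mutually exclusive.
\end{thm}

The statement in \cite{C26} assumes in addition that $\Phi$ is Hermitian, which is not needed. It also asserts that $\Phi$ is not CP in cases \eqref{FB} and \eqref{FD}. {\em This last assertion is false for every $N$}, and it is the only part of that statement that we do not prove. For $N=1$ the transpose is trivial. For $N\geq2$, Theorem~\ref{COCP} gives one-to-one CP maps of both types; one may take $N=2$, $S=\frac13\one$ and $R=\frac49\one$. The argument offered in \cite{C26} cancels the invertible CP map $\Phi_{S,R}$ from a composition, but the inverse of a CP map need not be CP. Theorem~\ref{COCP} also gives a condition under which the assertion is correct.

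The proof in \cite{C26} rests on two appendices, and then proceeds in stages. It shows that $\gamma$ is affine, then that its linear part has a definite sign, and then it identifies the linear part by means of Kadison's inequality and a case analysis of phases. Here all of these stages are replaced by one factorization,
$$
D\gamma_Q(zz^*)=f(Q,z)\,u(Q,z)u(Q,z)^*\ ,
$$
with $f$ and $u$ polynomial. The vector $u$ occurs twice on the right, while the left side has degree at most one in each of a suitable set of variables. This forces $u$ to be a constant, or $Sz$, or $S\bar z$. Injectivity enters only at the very end, so we obtain the following as well.

\begin{thm}\label{GENERAL}
Let $\Phi$ be any linear map on $\scG$ that sends $\GIG$ into itself. Then either one of \eqref{FA}--\eqref{FD} holds for a compatible pair $(S,R)$, or
\begin{equation}\label{MEASURE}
\Phi(X)=\tau\bigl((\one-E)X\bigr)\rho_{Q_0}+\tau(EX)\rho_{Q_1}\ ,
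\end{equation}
where $E=E^*\in\scG$, and $Q_0,Q_1\in\scQ$ differ by a matrix of rank one. If $\Phi$ is positive, one may take $0\leq E\leq\one$.
\end{thm}

The symbol map of \eqref{MEASURE} is $Q\mapsto Q_0+\tau(E\rho_Q)(Q_1-Q_0)$. By \eqref{WICK}, it is affine precisely when $E$ is a linear combination of $\one$ and the $Z_k^*Z_j$. Thus Carlen's examples are the only quantum operations on $\scG$ with non-affine symbol maps. This answers the question that ends the introduction of \cite{C26}.

Both theorems are proved in Section~\ref{PROOF}. Section~\ref{EHK} recalls the construction of $\Phi_{S,R}$ and treats the complete positivity of $\Phi_{S,R}\circ\Lambda$. In Section~\ref{SEMI} we deduce the second main result of \cite{C26}, on semigroups acting on $\scG$. We do not consider the extension of these semigroups to $\scA$.

We end the introduction with the sources of the ideas and some related work. Differentiating $\gamma$ along rank one lines is the idea of \cite{DFP08}, also used in \cite{C26}. The two parts of Lemma~\ref{MINORS} are one half of Wolfe's lemma and a form of the spanning theorem of Araki and Wyss \cite{AW64}, \cite[Theorem 1.9]{C26}. Our use of $2\times2$ minors is the computation behind the other half of Wolfe's lemma. Lemma~\ref{FACTOR} is a standard consequence of unique factorization, and Hermitian squares of polynomials play a similar role in the work of Al Ahmadieh and Vinzant \cite{AV22} on principal minors. Our contribution is the degree count that these facts make possible.

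The alternative in Theorem~\ref{GENERAL} has a counterpart in Hua's geometry of matrices. Huang and \v Semrl \cite{HS08} proved that a map on all Hermitian matrices of size at least two, fixing $0$ and sending rank one differences to rank one differences, is a congruence up to sign and transposition, unless its range lies in the span of one rank one matrix. We use neither their theorem nor any other result on preservers. For Bosons, linear maps preserving Gaussian states were characterized in \cite{DMGH15}.

\section{Proof of the structure theorem}\label{PROOF}

Let $\scV$ be the real vector space of self-adjoint $N\times N$ matrices. It is spanned by the matrices $zz^*$, $z\in\C^N$, and $\scQ$ has non-empty interior in it. Call a function on $\scV$ {\em rank one affine} if it is affine on every line $t\mapsto Q+tzz^*$.

Let $Q_{J,K}$ be the submatrix of $Q$ with rows $J$ and columns $K$. By multilinearity, \eqref{WICK} is equivalent to
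\begin{equation}\label{COORD}
\tau(\rho_QZ_K^*Z_J)=\det Q_{J,K}\ ,\qquad|J|=|K|\ ,
\end{equation}
the empty determinant being $1$. The bilinear form $\tau(XY)$ is non-degenerate on $\scG$, so \eqref{COORD} says that {\em the minors of $Q$ are the coordinates of $\rho_Q$ in a basis of $\scG$}. We use \eqref{COORD} to define $\rho_Q\in\scG$ for every matrix $Q$.

\begin{lm}\label{MINORS}
{\it (1)} The map $Q\mapsto\rho_Q$ is polynomial and rank one affine.

\noindent{\it (2)} As $Q$ ranges over any non-empty open subset of $\scV$, the $\rho_Q$ span $\scG$.
\end{lm}

\begin{proof}
Expand a minor of $Q+tzz^*$ by multilinearity in its columns. The terms containing two columns of $tzz^*$ vanish, which gives {\it (1)}.

A linear functional annihilating the $\rho_Q$ in {\it (2)} gives a relation $\sum c_{J,K}\det Q_{J,K}=0$ on an open subset of $\scV$. Being polynomial, the relation holds on $\scV$, and then on $\scV+i\scV$, the space of all matrices. Each monomial of $\det Q_{J,K}$ involves exactly the rows $J$ and the columns $K$, so different minors share no monomial. Hence all $c_{J,K}$ are zero.
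\end{proof}

\begin{lm}\label{FACTOR}
Let $M\neq0$ be a self-adjoint matrix whose entries are complex polynomials in finitely many real variables, and whose $2\times2$ minors vanish. Then $M=fuu^*$ for a real polynomial $f$ and a vector $u$ of complex polynomials.
\end{lm}

\begin{proof}
Divide a non-zero column of $M$ by the greatest common divisor of its entries, and call the result $u$. If a polynomial vector equals $(a/b)u$, with $a$ and $b$ coprime polynomials, then $b$ divides every entry of $u$ and so is constant. Thus a polynomial vector proportional to $u$ is a polynomial multiple of $u$.

Since the minors vanish, this applies to each column of $M$, and $M=uv^*$ for a polynomial vector $v$. Since $uv^*=vu^*$, it applies to $v$ too, and $v=fu$. Then $M=M^*=fuu^*$, and $f$ is real.
\end{proof}

\begin{thm}\label{DICHOTOMY}
Let $\gamma$ be the symbol map of a linear map $\Phi$ on $\scG$ that sends $\GIG$ into itself. Then either, for a fixed matrix $S$ and a fixed sign, $\gamma$ is one of the maps
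\begin{equation}\label{STANDARD}
Q\mapsto\gamma(0)\pm SQS^*\ ,\qquad Q\mapsto\gamma(0)\pm SQ^TS^*\ ,
\end{equation}
or else $N\geq2$ and there is a vector $\eta\neq0$ such that
\begin{equation}\label{LINE}
\gamma(Q)\in\gamma(0)+\R\,\eta\eta^*\qquad\text{for all }Q\ .
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1: The factorization.} For all $Q\in\scV$, let $\gamma(Q)$ be the symbol of $\Phi(\rho_Q)$. By Lemma~\ref{MINORS}, $\gamma$ is polynomial and rank one affine. The polynomial identities $\gamma(Q)^*=\gamma(Q)$ and $\rho_{\gamma(Q)}=\Phi(\rho_Q)$ hold on $\scQ$, and hence on $\scV$. By the second identity and \eqref{COORD}, every minor of $\gamma(Q)$ is a linear functional of $\rho_Q$, and so is rank one affine too. If $N=1$, then $\gamma$ is an affine function of one real variable, which is of the form \eqref{STANDARD}. Assume $N\geq2$.

Since $\gamma$ is rank one affine, $\gamma(Q+tzz^*)=\gamma(Q)+tM(Q,z)$, where
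\begin{equation}\label{MDEF}
M(Q,z):=\gamma(Q+zz^*)-\gamma(Q)=D\gamma_Q(zz^*)\ .
\end{equation}
The coefficient of $t^2$ in a $2\times2$ minor of $\gamma(Q+tzz^*)$ is the corresponding minor of $M$. Therefore the $2\times2$ minors of $M$ vanish. If $M=0$, then $\gamma$ is constant and we take $S=0$. Otherwise Lemma~\ref{FACTOR} gives
\begin{equation}\label{MFACT}
M_{jk}=f\,u_j\,\overline{u_k}\ .
\end{equation}

\smallskip
{\it Step 2: The degree count.} Choose a basis $\{P_a\}$ of $\scV$ consisting of matrices $zz^*$, and write $Q=\sum_aq_aP_a$. We regard $f$, $u_j$ and $M_{jk}$ as polynomials in $q$, $z$ and $\bar z$. The first expression in \eqref{MDEF} shows that $M$ has degree at most one in each $q_a$. If $u_j\neq0$, then $M_{jj}=fu_j\overline{u_j}$ gives $2\deg_{q_a}u_j\leq1$. Hence {\em $u$ does not depend on $Q$}.

The second expression in \eqref{MDEF} shows that $M$ is homogeneous of bidegree $(1,1)$ in $(z,\bar z)$. Factors of a non-zero bihomogeneous polynomial are bihomogeneous, and conjugation exchanges the two degrees. So the real polynomial $f$ has a bidegree $(d,d)$, and by \eqref{MFACT} the non-zero entries of $u$ have a common bidegree $(m,n)$, with
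$$
d+m+n=1\ .
$$
As the $zz^*$ span $\scV$, the three possibilities give the following, for all $X\in\scV$:
$$
\begin{array}{lll}
d=1:\quad&u=\eta\text{ is constant},\quad&D\gamma_Q(X)\in\R\,\eta\eta^*\ ;\\[2pt]
m=1:&u=Sz,&D\gamma_Q(X)=f(Q)\,SXS^*\ ;\\[2pt]
n=1:&u=S\bar z,&D\gamma_Q(X)=f(Q)\,SX^TS^*\ .
\end{array}
$$

\smallskip
{\it Step 3: Integration.} The first possibility gives \eqref{LINE}. In the other two, $D\gamma_Q=f(Q)L$ with $L$ a fixed linear map. If $f$ is constant, we absorb $|f|^{1/2}$ into $S$ and obtain \eqref{STANDARD}. If not, choose $Q$ and $X$ with $Df_Q(X)\neq0$. The symmetry of the second derivative of $\gamma$ reads
$$
Df_Q(X)\,L(Y)=Df_Q(Y)\,L(X)\qquad\text{for all }Y\in\scV\ ,
$$
so $L$ has one dimensional range. This range contains $L(zz^*)=u(z)u(z)^*$, which is non-zero for some $z$. Thus \eqref{LINE} holds with $\eta=u(z)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{MAIN} and \ref{GENERAL}}

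\begin{proof}[Proof of Theorem~\ref{MAIN}]
Under \eqref{LINE}, all of the $\Phi(\rho_Q)$ lie on one line by Lemma~\ref{MINORS}{\it (1)}, so $\Phi$ has rank at most two by Lemma~\ref{MINORS}{\it (2)}. Since $\dim\scG>N^2$, this contradicts injectivity. Hence $\gamma$ has the form \eqref{STANDARD}.

In that case $\gamma(\one)-\gamma(0)=\pm SS^*$. Let $R$ be the smaller of $\gamma(0)$ and $\gamma(\one)$, so that $R+SS^*$ is the larger. Both lie in $\scQ$, so $(S,R)$ is compatible. Now \eqref{STANDARD} becomes the formula for $\gamma$ in \eqref{FA} or \eqref{FB} if the sign is plus, and that in \eqref{FC} or \eqref{FD} if it is minus. By \eqref{INVOL}, the map displayed next to this formula has symbol map $\gamma$, so it equals $\Phi$ by Lemma~\ref{MINORS}{\it (2)}. The CP and co-CP statements follow because $\Phi_{S,R}$ and $\aph$ are CP and $\Lambda^2$ is the identity.

Since $\Phi$ is one-to-one, so is $\gamma$, and therefore $S$ is invertible. In particular $SS^*\neq0$, so just one of the two inequalities holds. Finally, if \eqref{FA} and \eqref{FB} both held, or \eqref{FC} and \eqref{FD}, we would have $X^T=BXB^*$ for some $B$ and all $X$. Taking $X=\one$ shows that $B$ is unitary. Transposition would then be multiplicative, which forces $N=1$.
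\end{proof}

\begin{proof}[Proof of Theorem~\ref{GENERAL}]
If $\gamma$ has the form \eqref{STANDARD}, the second paragraph of the last proof applies unchanged. Otherwise $\gamma$ is not constant and \eqref{LINE} holds. The line in \eqref{LINE} then meets $\scQ$ in a segment with endpoints $Q_0\neq Q_1$. By Lemma~\ref{MINORS}{\it (1)}, each $\Phi(\rho_Q)$, $Q\in\scQ$, is a convex combination of the linearly independent operators $\rho_{Q_0}$ and $\rho_{Q_1}$. By Lemma~\ref{MINORS}{\it (2)},
$$
\Phi(X)=\tau(E_0X)\rho_{Q_0}+\tau(E_1X)\rho_{Q_1}
$$
for some $E_0,E_1\in\scG$. The two coefficients are real and sum to one on $\GIG$, so the same lemma shows that $E:=E_1$ is self-adjoint and $E_0=\one-E$.

If $\Phi$ is positive and $\rho\in\scG$ is a density matrix, then the symbol $Q_0+\tau(E\rho)(Q_1-Q_0)$ of the state $\Phi(\rho)$ lies in $\scQ$. Thus $0\leq\tau(E\rho)\leq1$ for all such $\rho$, and $0\leq E\leq\one$.
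\end{proof}

\section{The Evans-Hugenholtz-Kadison construction}\label{EHK}

\subsection{The construction}

What follows is taken from \cite{E79,HK75}, and does not depend on Section~\ref{PROOF}. Let $(S,R)$ be compatible and $B=(\one-SS^*)^{1/2}$. Since $0\leq R\leq B^2$, we have $R=BTB$ for some $T\in\scQ$: take $T=B^{-1}RB^{-1}$ on the range of $B$, and $T=0$ on its kernel. The formula
$$
\widehat Z(\psi\oplus\phi)=Z(\psi)\otimes\one+e^{i\pi\cN}\otimes Z(\phi)
$$
defines a CAR field over $\cH_1\oplus\cH_1$. The map $V\psi=S^*\psi\oplus B\psi$ is an isometry, so $Z(\psi)\mapsto\widehat Z(V\psi)$ extends to a unital $*$-homomorphism $\iota:\scA\to\scA\otimes\scA$. Define $\Phi_{S,R}$ by
$$
\tau\bigl(\Phi_{S,R}(X)A\bigr)=(\tau\otimes\tau)\bigl((X\otimes\rho_T)\,\iota(A)\bigr)\ ,\qquad A\in\scA\ .
$$
This is $X\mapsto X\otimes\rho_T$ followed by the adjoint of $\iota$, so it is a quantum operation. By \eqref{PRODUCT}, $\rho_Q\otimes\rho_T$ is the GIG state of the field $\widehat Z$ with symbol $Q\oplus T$. By \eqref{WICK}, $\Phi_{S,R}(\rho_Q)$ is therefore the GIG state with symbol $V^*(Q\oplus T)V=SQS^*+R$.

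\subsection{Composition with the transpose}

Let $\Theta_{S,R}$ denote the map in \eqref{FB}. Comparing symbol maps shows that the map in \eqref{FD} is $\Theta_{S,R}\circ\aph$. Since $\aph$ restricts to an automorphism of $\scG$, the next theorem applies to both.

\begin{thm}\label{COCP}
Let $N\geq2$.

\noindent{\it (1)} Let $S=\sqrt s\,\one$ and $R=\frac12(1-s)\one$, with $0<s\leq1$. Then $\Theta_{S,R}$ is one-to-one, and it is CP for all sufficiently small $s$. If $N=2$, it is CP exactly when $s\leq3-2\sqrt2$.

\noindent{\it (2)} Let $(S,R)$ be any compatible pair, and let $s_1,s_2$ be the two largest singular values of $S$. If $s_1s_2>2\|R\|\,\|\one-SS^*-R\|$, then $\Theta_{S,R}$ is not CP.
\end{thm}

In particular, the assertion of \cite{C26} is correct when $S$ is invertible and $R=0$ or $R=\one-SS^*$, and also when $S$ is close to a unitary.

\begin{proof}
We use Choi's criterion \cite{Ch75}: a linear map $\Theta$ between full matrix algebras is CP if and only if its Choi matrix $[\Theta(e_je_k^*)]_{j,k}$ is positive semidefinite.

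\smallskip
{\it (1)} Write $\Theta_s$ for the map in question and $r=\frac12(1-s)$. The symbol map is $Q\mapsto r\one+sQ^T$. For $s>0$ its image has non-empty interior, so $\Theta_s$ is onto by Lemma~\ref{MINORS}{\it (2)}, and hence one-to-one. The same lemma shows that $\Theta_s$ is continuous in $s\in[0,1]$, and that $\Theta_0(X)=\tau(X)\one$, because $\rho_{\frac12\one}=\one$.

Let $\Upsilon:\scA\to\scG$ be the pinching by the spectral projections of $\cN$. The Choi matrix of $\Theta_s\circ\Upsilon$ is self-adjoint and continuous in $s$, and at $s=0$ it is $2^{-N}$ times the identity. So it is positive definite for small $s$. Then $\Theta_s\circ\Upsilon$ is CP, and so is its restriction $\Theta_s$.

For $N=2$, splitting by particle number gives $\scG=\C\oplus M_2(\C)\oplus\C$, and \eqref{PRODUCT} reads
$$
\tfrac14\rho_Q=\det(\one-Q)\ \oplus\ \bigl(Q-(\det Q)\one\bigr)\ \oplus\ \det Q\ .
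$$
The map $\Theta_s$ is CP if and only if each of its nine components is. Eight of them are positive maps with domain or range $\C$, and these are CP. For a rank one projection $P$ we have $\frac14\rho_P=0\oplus P\oplus0$ and $\det(r\one+sP^T)=r(r+s)$. Since $r-r(r+s)=r^2$, the remaining component is
$$
X\mapsto sX^T+r^2\,\tr[X]\,\one\ .
$$
Its Choi matrix is $sF+r^2\one$, where $F$ is the flip on $\C^2\otimes\C^2$. This is positive semidefinite exactly when $s\leq r^2$, that is, when $s\leq3-2\sqrt2$.

\smallskip
{\it (2)} Write $\Theta=\Theta_{S,R}$ and $L=\one-SS^*-R$. Choose orthonormal pairs $\phi_1,\phi_2$ and $\psi_1,\psi_2$ with $S\phi_j=s_j\psi_j$ and $S^*\psi_j=s_j\phi_j$. Put $\varOmega_\xi=Z^*(\xi)\varOmega$ and $Y_{jk}=2^N|\varOmega_{\bar\phi_j}\rangle\langle\varOmega_{\bar\phi_k}|$. For unit vectors $\xi$, \eqref{PRODUCT} gives $2^N|\varOmega_\xi\rangle\langle\varOmega_\xi|=\rho_{\xi\xi^*}$. Hence $\Theta(Y_{jj})$ is the GIG state with symbol $R+s_j^2\psi_j\psi_j^*$, and by polarization $\Theta(Y_{12})$ has symbol $s_1s_2\psi_2\psi_1^*$.

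Suppose $\Theta$ is CP, so that $[\Theta(Y_{jk})]\geq0$. The operator $U=Z^*(\psi_1)Z(\psi_2)$ is a partial isometry. With $X_1=U^*U$ and $X_2=U$, the scalar matrix $[\tau(X_j^*\Theta(Y_{jk})X_k)]$ is positive semidefinite. Its off-diagonal entry is $\tau(\Theta(Y_{12})U)=s_1s_2$. Put $R_{jk}=\langle\psi_j,R\psi_k\rangle$ and $L_{jk}=\langle\psi_j,L\psi_k\rangle$. By \eqref{WICK}, its diagonal entries are
$$
\tau\bigl(\Theta(Y_{11})U^*U\bigr)=R_{22}L_{11}+|R_{12}|^2\ ,\qquad\tau\bigl(\Theta(Y_{22})UU^*\bigr)=R_{11}L_{22}+|R_{12}|^2\ .
$$
Since $L_{12}=-R_{12}$, both are at most $2\|R\|\|L\|$. Therefore $s_1s_2\leq2\|R\|\|L\|$.
\end{proof}

\section{Semigroups on the Araki-Wyss algebra}\label{SEMI}

The proof of \cite[Theorem 4.3]{C26} uses complete positivity to exclude case \eqref{FB}, which Theorem~\ref{COCP} does not permit in general. The conclusion is nevertheless correct, because every element of a semigroup is a square. In fact, complete positivity need not be assumed.

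\begin{thm}\label{SEMITHM}
The continuous semigroups $\{\cP_t\}_{t\geq0}$ of linear maps on $\scG$, with $\cP_0$ the identity, that send $\GIG$ into itself are exactly those given by
$$
\cP_t=\Phi_{e^{tG},R_t}\big|_{\scG}\ ,\qquad R_t=\int_0^te^{sG}Ae^{sG^*}{\rm d}s\ ,
$$
where the matrices $G$ and $A$ satisfy $0\leq A\leq-G-G^*$. The semigroup determines $A$, and it determines $G$ up to an imaginary multiple of $\one$.
\end{thm}

\begin{proof}
In finite dimensions such a semigroup is a matrix exponential, so $\cP_t$ is invertible and smooth in $t$. Its symbol map satisfies $\gamma_t=\gamma_{t/2}\circ\gamma_{t/2}$. Composing any of the maps \eqref{STANDARD} with itself cancels both the sign and the transpose. Hence, by Theorem~\ref{MAIN},
$$
\gamma_t(Q)=R_t+\Psi_t(Q)\ ,\qquad\Psi_t(X)=S_tXS_t^*\ ,
$$
with $R_t$ and $\Psi_t$ smooth in $t$. The number $c_t=\langle e_1,S_te_1\rangle$ satisfies $|c_t|^2=\langle e_1,\Psi_t(e_1e_1^*)e_1\rangle$, which is $1$ at $t=0$. For small $t$, fix the phase of $S_t$ by requiring $c_t>0$. Then $S_t\psi=c_t^{-1}\Psi_t(\psi e_1^*)e_1$ is smooth in $t$, and $S_0=\one$. Let $G$ and $A$ be the derivatives of $S_t$ and $R_t$ at $t=0$. The semigroup law shows that $\gamma_t$ is the flow of
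\begin{equation}\label{FLOW}
\dot Q=A+GQ+QG^*\ ,
\end{equation}
namely $Q\mapsto e^{tG}Qe^{tG^*}+\int_0^te^{sG}Ae^{sG^*}{\rm d}s$. Differentiating $\gamma_t(0)\geq0$ and $\gamma_t(\one)\leq\one$ at $t=0$ gives $0\leq A\leq-G-G^*$.

Conversely, these inequalities imply
$$
0\leq R_t\leq\int_0^te^{sG}(-G-G^*)e^{sG^*}{\rm d}s=\one-e^{tG}e^{tG^*}\ ,
$$
so $(e^{tG},R_t)$ is compatible. The symbol maps of the $\Phi_{e^{tG},R_t}$ form the flow of \eqref{FLOW}. By Lemma~\ref{MINORS}{\it (2)}, their restrictions to $\scG$ form a continuous semigroup, and it is the only one with these symbol maps.

Finally, the semigroup determines the right side of \eqref{FLOW}, and hence $A$. If $G'$ is the difference of two choices of $G$, then $G'Q+Q{G'}^*=0$ for all $Q$. Taking $Q=\one$ shows that $G'$ is skew-adjoint. It then commutes with every $Q$, so $G'\in i\R\one$.
\end{proof}

\end{document}
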